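\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Otwo}{\mathcal{O}_2}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
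\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Surjective universality for ASH and nuclear $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghasemi and Kubi\'s constructed a separable AF-algebra which maps onto every separable AF-algebra. We extend their theorem to inductive limits of any countable family of separable building blocks. In particular, we obtain a separable approximately subhomogeneous (ASH) algebra which maps onto every separable ASH-algebra.

We then show that there is no surjectively universal separable nuclear $C^*$-algebra. In fact, no separable exact $C^*$-algebra maps onto all separable residually finite-dimensional $C^*$-algebras of type~I. The least density of a nuclear $C^*$-algebra which maps onto all separable nuclear $C^*$-algebras is exactly the dominating number $\mathfrak d$. The same method gives a separable type~I algebra which is not an inductive limit of exact weakly semiprojective $C^*$-algebras.
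\end{abstract}

\maketitle

\section{Introduction}

A member of a class of $C^*$-algebras is \emph{surjectively universal} if it maps onto every member of the class. The continuous functions on the Hilbert cube play this role among the separable unital commutative $C^*$-algebras, and the full group algebra $C^*(\mathbb F_\infty)$ plays it among all separable unital $C^*$-algebras. Both classes are defined by identities, so they have free objects. A class defined by an approximation property has no evident free object, because the quality of the approximations varies from one algebra to another.

Nevertheless, Ghasemi and Kubi\'s \cite[Theorem 1.1]{GK} found a surjectively universal separable AF-algebra $\A_{\mathfrak F}$. Call a homomorphism $\phi$ \emph{left-invertible} if $\pi\circ\phi=\id$ for some homomorphism $\pi$. They obtained $\A_{\mathfrak F}$ as the Fra\"\i ss\'e limit of the finite-dimensional $C^*$-algebras with left-invertible embeddings, and showed that it is a split-extension of the limit of every sequence in that category. Cantier and Vilalta \cite{CV} later realized the Cuntz semigroup of $\A_{\mathfrak F}$ as a Fra\"\i ss\'e limit. Fra\"\i ss\'e limits of infinite-dimensional building blocks have mostly served to describe simple algebras such as the Jiang--Su algebra; see \cite{Eagle,Masumoto,Ghasemi} and the survey \cite{Vignati}.

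It is natural to ask how far beyond AF-algebras the theorem of \cite{GK} extends, and above all whether there is a surjectively universal separable \emph{nuclear} $C^*$-algebra. Two theorems of Kirchberg might suggest that there is: every separable exact $C^*$-algebra embeds into the Cuntz algebra $\Otwo$ \cite{KP}, and is a quotient of a subalgebra of the CAR-algebra \cite{Kirchberg}. We know of no earlier answer, either for nuclear algebras or for ASH-algebras (the inductive limits of sequences of subhomogeneous algebras). We answer both questions.

In Section \ref{sec-positive} we show that the building blocks in \cite{GK} need not be finite-dimensional, or even semiprojective. The idea of working with left-invertible embeddings is taken from that paper. The following statement combines Theorems \ref{general} and \ref{ASH}.

\begin{theorem}\label{main-positive}
Let $\KK$ be a nonempty class of separable $C^*$-algebras which is closed under finite direct sums and has countably many isomorphism types. With left-invertible embeddings as arrows, $\KK$ has a Fra\"\i ss\'e limit $\A_\KK$, and
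\begin{itemize}
\item $\A_\KK$ is a split-extension of the limit of every sequence in $\KK$ with left-invertible connecting maps,
\item $\A_\KK$ maps onto the limit of every sequence in $\KK$ with arbitrary connecting homomorphisms.
\end{itemize}
For a suitable $\KK$, the algebra $\A_\KK$ is a separable ASH-algebra which maps onto every separable ASH-algebra.
\end{theorem}

The rest of the paper concerns nuclear algebras. In Section \ref{sec-exact} we show that a fixed pair of elements of an exact $C^*$-algebra cannot be sent, by representations of large finite dimension, to certain pairs $(u,p)$ consisting of a unitary and a projection. The proof combines Wassermann's use of residual finiteness \cite{Wassermann} with Powers' averaging \cite{Powers}, in the spirit of the approach of Boutonnet and Carderi to maximal amenability \cite{BC}. In Section \ref{sec-top} we consider the space of pairs of matrices $(u,p)$ for which the compressions $pu^kp$, $|k|\le L$, commute. An Euler class shows that no deformation of this space avoids the forbidden pairs. The use of Euler classes as obstructions in $C^*$-algebras goes back to Villadsen \cite{Villadsen}. Grassmannians of dimension quadratic in the matrix size, which we also need, were recently used by Toms \cite{Toms} to obstruct uniform property $\Gamma$.

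As $L$ tends to infinity, $p$ becomes an abelian projection. This allows us, in Section \ref{sec-negative}, to assemble these spaces into type~I algebras and to diagonalize. Section \ref{sec-d} shows that the resulting bound on the density is optimal. Our main result, proved as Theorems \ref{negative} and \ref{exact-value}, is the following.

\begin{theorem}\label{main-negative}
For every separable exact $C^*$-algebra $\A$ there is a separable, unital, residually finite-dimensional $C^*$-algebra of type~I which is not a quotient of $\A$. Hence there is no surjectively universal separable nuclear $C^*$-algebra, and no surjectively universal separable exact $C^*$-algebra.

The least density of a nuclear $C^*$-algebra which maps onto all separable nuclear $C^*$-algebras is the dominating number $\dd$. The same holds with ``exact'' in place of ``nuclear''.
\end{theorem}

Blackadar \cite[4.4]{Blackadar-shape} asked whether every separable $C^*$-algebra is an inductive limit of semiprojective ones; see \cite{Thiel} for partial results. We do not settle this, but we show that the analogue within the nuclear algebras fails (Corollary \ref{semiproj}).

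\begin{corollary}
There is a separable type~I $C^*$-algebra which is not an inductive limit of exact weakly semiprojective $C^*$-algebras.
\end{corollary}

\section{Preliminaries}

Homomorphisms are $*$-homomorphisms and need not be unital. We write $M_N$ for the $N\times N$ matrices, $\tr$ for the normalized trace on $M_N$, $\otimes$ for the minimal tensor product and $\bigoplus$ for the $c_0$-direct sum. The \emph{density} of a $C^*$-algebra is the least cardinality of a dense subset.

A $C^*$-algebra $\A$ is \emph{exact} if for every ideal $\J$ of a $C^*$-algebra $\D$ the kernel of $\A\otimes\D\to\A\otimes(\D/\J)$ is $\A\otimes\J$. Type~I algebras and ASH-algebras are nuclear, and nuclear algebras are exact. Nuclearity and exactness are preserved by $c_0$-direct sums and minimal tensor products, exactness passes to subalgebras, and type~I is preserved by extensions and Morita equivalence. These facts can be found in \cite{Blackadar-book,BO}.

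The \emph{dominating number} $\dd$ is the least cardinality of a set $H\subseteq\N^\N$ such that every $\nu\in\N^\N$ is pointwise bounded by a member of $H$. It satisfies $\aleph_1\le\dd\le2^{\aleph_0}$, and each inequality is consistently strict \cite{Blass}.

We write $\phi\approx_{F,\epsilon}\psi$ if $\|\phi(x)-\psi(x)\|<\epsilon$ for all $x\in F$. Let $(\A_k,\phi_k^l)$ be an inductive sequence of separable $C^*$-algebras, with canonical maps $\phi_k^\infty$ into its limit. Finite sets $F_k\subseteq\A_k$ are \emph{exhausting} if, for every $k$, we have $\phi_k^{k+1}[F_k]\subseteq F_{k+1}$ and $\bigcup_{l\ge k}(\phi_k^l)^{-1}[F_l]$ is dense in $\A_k$. Such sets can be chosen recursively, along with the algebras, so as to contain any prescribed finite sets. Indeed, fix a dense sequence in each algebra, and put into $F_k$ the image of $F_{k-1}$ and the images of the first $k$ terms of the first $k$ dense sequences.

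We will use the one-sided form of Elliott's intertwining argument (see \cite[Section 2.3]{Rordam}).

\begin{lemma}\label{intertwine}
Let $\A=\varinjlim(\A_k,\phi_k^l)$ and $\B=\varinjlim(\B_k,\psi_k^l)$, and let $F_k\subseteq\A_k$ be exhausting. Suppose $\beta_k:\A_k\to\B_k$ are homomorphisms with $\beta_{k+1}\circ\phi_k^{k+1}\approx_{F_k,2^{-k}}\psi_k^{k+1}\circ\beta_k$. Then there is a homomorphism $\beta:\A\to\B$ such that $\beta\circ\phi_k^\infty\approx_{F_k,2^{1-k}}\psi_k^\infty\circ\beta_k$ for every $k$.
\end{lemma}

\begin{proof}
For $x\in F_k$, the $l$-th and $(l+1)$-st terms of the sequence $\psi_l^\infty\beta_l\phi_k^l(x)$, $l\ge k$, differ by less than $2^{-l}$. Since the sets are exhausting, the homomorphisms $\psi_l^\infty\beta_l\phi_k^l$ converge as $l\to\infty$ on a dense subset of $\A_k$, and hence everywhere. Their limits are compatible and define $\beta$.
\end{proof}

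\section{Universal ASH-algebras}\label{sec-positive}

In this section $\KK$ is a class as in Theorem \ref{main-positive}. We identify each of its members with one of countably many fixed representatives. A sequence is \emph{left-invertible} if all of its connecting maps are.

\subsection{The Fra\"\i ss\'e limit}
As is usual for infinite-dimensional building blocks (compare \cite{Masumoto,Ghasemi}), the Fra\"\i ss\'e condition refers to the point-norm topology.

\begin{definition}
A left-invertible sequence $(\UU_n,\phi_n^m)$ in $\KK$ is a \emph{Fra\"\i ss\'e sequence} if
\begin{itemize}
\item[(F)] for every $n$, every left-invertible $\psi:\UU_n\to\E$ with $\E\in\KK$, every finite $F\subseteq\UU_n$ and every $\epsilon>0$, there are $m>n$ and a left-invertible $\delta:\E\to\UU_m$ with $\delta\circ\psi\approx_{F,\epsilon}\phi_n^m$.
\end{itemize}
Its limit is the \emph{Fra\"\i ss\'e limit} of $\KK$, denoted by $\A_\KK$.
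\end{definition}

The limit is unique by the usual back-and-forth argument. If $(\UU_n)$ and $(\VV_n)$ are Fra\"\i ss\'e sequences, then (F) applied to $\VV_1\to\VV_1\oplus\UU_1$ gives a left-invertible embedding of $\UU_1$ into some $\VV_m$. Applying (F) to the two sequences in turn produces an approximate intertwining, so the limits are isomorphic \cite[Section 2.3]{Rordam}. In particular, if $\KK$ consists of all finite-dimensional $C^*$-algebras, then $\A_\KK$ is the algebra $\A_{\mathfrak F}$ of \cite{GK}.

\begin{lemma}\label{step}
There is a left-invertible sequence $(\UU_n,\phi_n^m)$ in $\KK$ with the following properties. Suppose $\D,\E\in\KK$, the maps $\beta:\UU_n\to\D$ and $\psi:\D\to\E$ are homomorphisms, $F\subseteq\UU_n$ is finite and $\epsilon>0$.
\begin{enumerate}
\item There are $m>n$ and a split surjection $\beta':\UU_m\surj\E$ with $\beta'\circ\phi_n^m\approx_{F,\epsilon}\psi\circ\beta$.
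\item If moreover $\psi$ is left-invertible and $\alpha:\D\to\UU_n$ is a homomorphism with $\beta\circ\alpha=\id_\D$, then there is also a homomorphism $\alpha':\E\to\UU_m$ with $\beta'\circ\alpha'=\id_\E$ and $\alpha'\circ\psi\approx_{\alpha^{-1}[F],\epsilon}\phi_n^m\circ\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any $\UU_1\in\KK$. We will choose $\E_l\in\KK$ and homomorphisms $\theta_l:\UU_l\to\E_l$, and put
$$\UU_{l+1}=\UU_l\oplus\E_l,\qquad \phi_l^{l+1}(x)=(x,\theta_l(x)).$$
The coordinate projection $\pi_n^l:\UU_l\surj\UU_n$ is then a left inverse of $\phi_n^l$.

The space of homomorphisms between two separable $C^*$-algebras is separable in the point-norm topology. Hence, once $\UU_n$ is defined, we can list homomorphisms $\gamma_{n,j}:\UU_n\to\E_{n,j}$, $j\in\N$, which include a dense subset of $\Hom(\UU_n,\E)$ for every $\E\in\KK$. Fix in advance a surjection $l\mapsto(n(l),j(l))$ from $\N$ onto $\N^2$ with $n(l)\le l$, and set
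$$\E_l=\E_{n(l),j(l)},\qquad \theta_l=\gamma_{n(l),j(l)}\circ\pi_{n(l)}^l.$$

Given the data of the lemma, there is therefore $l\ge n$ such that $\E_l=\E$ and $\theta_l\circ\phi_n^l\approx_{F,\epsilon}\psi\circ\beta$. Let $m=l+1$ and let $\beta'$ be the projection of $\UU_l\oplus\E$ onto $\E$. This proves (1). For (2), let $\rho$ be a left inverse of $\psi$ and define $\alpha'(y)=(\phi_n^l\alpha\rho(y),y)$. Then $\beta'\circ\alpha'=\id_\E$, and for $d\in\D$ we have
$$\alpha'\psi(d)-\phi_n^m\alpha(d)=\big(0,\ (\psi\beta-\theta_l\phi_n^l)(\alpha(d))\big).$$
This has norm less than $\epsilon$ whenever $\alpha(d)\in F$.
\end{proof}

Taking $\D=\UU_n$ and $\alpha=\beta=\id$ shows that this sequence satisfies (F). Thus $\A_\KK$ exists.

\begin{theorem}\label{general}
Suppose $\B=\varinjlim(\B_k,\psi_k^l)$, where $\B_k\in\KK$. Then there is a surjective homomorphism $\beta:\A_\KK\surj\B$. If the sequence is left-invertible, then $\beta$ can be chosen so that $\beta\circ\alpha=\id_\B$ for some homomorphism $\alpha:\B\to\A_\KK$.
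\end{theorem}

\begin{proof}
Fix exhausting sets $G_k\subseteq\B_k$. Lemma \ref{step}(1), applied to zero maps, gives $\beta_1:\UU_{n_1}\surj\B_1$ with a right inverse $\alpha_1$. Using Lemma \ref{step}(1) repeatedly, choose $n_1<n_2<\cdots$, surjections $\beta_k:\UU_{n_k}\surj\B_k$ and exhausting sets $F_k\subseteq\UU_{n_k}$ such that
$$G_k\subseteq\beta_k[F_k],\qquad \beta_{k+1}\circ\phi_{n_k}^{n_{k+1}}\approx_{F_k,2^{-k}}\psi_k^{k+1}\circ\beta_k.$$
Let $\beta:\A_\KK\to\B$ be given by Lemma \ref{intertwine}. Every element of $\psi_k^\infty[G_k]$ is within $2^{1-k}$ of the range of $\beta$. These sets increase and their union is dense, so $\beta$ is surjective.

In the left-invertible case, Lemma \ref{step}(2) provides right inverses $\alpha_k$ of $\beta_k$ in the course of the same recursion. We require $\alpha_k[G_k]\subseteq F_k$, and so obtain
$$\alpha_{k+1}\circ\psi_k^{k+1}\approx_{G_k,2^{-k}}\phi_{n_k}^{n_{k+1}}\circ\alpha_k.$$
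Lemma \ref{intertwine} now gives $\alpha:\B\to\A_\KK$. Its estimates for $\alpha$ and $\beta$ show that $\|\beta\alpha(y)-y\|<2^{2-k}$ for all $y\in\psi_k^\infty[G_k]$. Hence $\beta\circ\alpha=\id_\B$.
\end{proof}

For example, there are only countably many algebras $pM_k(C(X))p$, where $X$ is a finite polyhedron and $p$ is a projection, up to isomorphism. So the AH-algebras built from these blocks have a surjectively universal member, and so do the AI-algebras and the A$\mathbb T$-algebras.

\subsection{Subhomogeneous building blocks}
A $C^*$-algebra is \emph{$k$-subhomogeneous} if its irreducible representations have dimension at most $k$. By the Amitsur--Levitzki theorem, this holds if and only if it satisfies the standard polynomial identity of degree $2k$ (see \cite[IV.1.4]{Blackadar-book}). There are uncountably many separable subhomogeneous algebras, but countably many free ones are enough for our purpose.

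\begin{theorem}\label{ASH}
There is a separable ASH-algebra which maps onto every separable ASH-algebra.
\end{theorem}

\begin{proof}
For positive integers $k_1,\dots,k_n$, let $\mathcal S(k_1,\dots,k_n)$ be the universal $C^*$-algebra generated by contractions $x_{i,j}$, where $i\le n$ and $j\in\N$, subject to the following polynomial relations: for each $r\le n$, the $*$-algebra generated by $\{x_{i,j}:i\le r,\ j\in\N\}$ satisfies the standard identity of degree $2k_r$. This algebra is separable and $k_n$-subhomogeneous. Let $\KK$ consist of the finite direct sums of these algebras. Then $\A_\KK$ is a separable ASH-algebra.

Quotients of subhomogeneous algebras are subhomogeneous. So any separable ASH-algebra $\B$ is the closure of an increasing union of subalgebras $\B_i$, where $\B_i$ is $k_i$-subhomogeneous for some $k_i$. Let $(b_{i,j})_j$ be dense in the unit ball of $\B_i$. The assignments $x_{i,j}\mapsto x_{i,j}$ and $x_{i,j}\mapsto b_{i,j}$ define homomorphisms
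$$\mathcal S(k_1,\dots,k_n)\to\mathcal S(k_1,\dots,k_{n+1}),\qquad \mathcal S(k_1,\dots,k_n)\surj\B_n,$$
which commute with the inclusions $\B_n\subseteq\B_{n+1}$. Thus $\B$ is a quotient of the limit of a sequence in $\KK$, and Theorem \ref{general} applies.
\end{proof}

\section{Finite-dimensional representations of exact $C^*$-algebras}\label{sec-exact}

The group $\Gamma=\mathbb Z*\mathbb Z/2\mathbb Z=\langle g,s\mid s^2=1\rangle$ is residually finite. Fix a decreasing sequence $(\Gamma_n)$ of normal subgroups of finite index, with trivial intersection and with $s\notin\Gamma_1$. Let $N_n=[\Gamma:\Gamma_n]$, so that $N_n\to\infty$. Let $\sigma_n:C^*(\Gamma)\to M_{N_n}$ be given by the action of $\Gamma$ on $\Gamma/\Gamma_n$ by permutation matrices. For the rest of the paper we put
$$v_n=\sigma_n(g),\qquad w_n=\sigma_n(s),\qquad W_n=\ker(w_n-1)\subseteq\mathbb C^{N_n}.$$
Since $w_n$ is a self-adjoint unitary of trace zero, $\dim W_n=N_n/2$.

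Let $\lambda:C^*(\Gamma)\surj C^*_r(\Gamma)$ be the regular representation. The next estimate is a standard form of Powers' averaging argument \cite{Powers}.

\begin{lemma}\label{powers}
If $b_1,\dots,b_K$ are elements of a $C^*$-algebra $\A$, then
$$\Big\|\sum_{k=1}^K b_k\otimes\lambda(g^ksg^{-k})\Big\|\le2\sqrt K\,\max_k\|b_k\|.$$
\end{lemma}

\begin{proof}
Let $\Omega\subseteq\Gamma$ be the set of reduced words which begin with $s$. The sets $g^k\Omega$ are pairwise disjoint, and $s(\Gamma\setminus\Omega)\subseteq\Omega$. Represent $\A$ faithfully on a Hilbert space $H$. Let $P_k$ be the projection of $H\otimes\ell_2(\Gamma)$ onto $H\otimes\ell_2(g^k\Omega)$, and let $T_k$ be the $k$-th summand above. Then $(1-P_k)T_k(1-P_k)=0$, so
$$\sum_k T_k=\sum_k P_kT_k+\sum_k(1-P_k)T_kP_k.$$
The terms of the first sum on the right have pairwise orthogonal ranges, and so do the adjoints of the terms of the second. Hence each sum has norm at most $\sqrt K\max_k\|b_k\|$.
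\end{proof}

\begin{proposition}\label{forbidden}
Suppose $\A$ is exact, $a,b\in\A$ and $\|a\|\le1$. Suppose that, for all $n$ in an infinite set $I\subseteq\N$, we are given homomorphisms $\pi_n:\A\to M_{N_n}$ with $\pi_n(a)=v_n$. Then
$$\lim_{n\in I}\tr(\pi_n(b)w_n)=0.$$
\end{proposition}

\begin{proof}
Let $\xi_n=N_n^{-1/2}\sum_i\delta_i\otimes\delta_i$, where $(\delta_i)$ is the standard basis of $\mathbb C^{N_n}$. Composing $\pi_n\otimes\sigma_n$ with the vector state of $\xi_n$ gives a positive contractive functional $\omega_n$ on $\A\otimes C^*(\Gamma)$ such that
$$\omega_n(x\otimes z)=\tr\big(\pi_n(x)\sigma_n(z)^T\big).$$
The transpose of a permutation matrix is its inverse, so
$$\omega_n(a\otimes g)=1,\qquad \omega_n(b\otimes s)=\tr(\pi_n(b)w_n).$$
Let $\omega$ be the weak$^*$ limit of $(\omega_n)$ along an arbitrary free ultrafilter on $I$. It suffices to show that $\omega(b\otimes s)=0$.

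By the choice of $(\Gamma_n)$, the traces $\tr\circ\sigma_n$ converge pointwise to the canonical trace of $C^*(\Gamma)$, which vanishes on $\J=\ker\lambda$. For $x\in\A$ and $z\in\J$ we therefore have
$$|\omega_n(x\otimes z)|\le\|x\|\,\tr(\sigma_n(z^*z))^{1/2}\longrightarrow0.$$
Thus $\omega$ vanishes on $\A\otimes\J$. Since $\A$ is exact, $\omega$ induces a positive contractive functional $\bar\omega$ on $\A\otimes C_r^*(\Gamma)$.

The contraction $y=a\otimes\lambda(g)$ satisfies $\bar\omega(y)=1$. Hence $\bar\omega$ is a state, and its GNS vector is fixed by $y$ and $y^*$. It follows that for every $k\ge1$
$$\omega(b\otimes s)=\bar\omega\big(y^k(b\otimes\lambda(s))y^{*k}\big)=\bar\omega\big(a^kba^{*k}\otimes\lambda(g^ksg^{-k})\big).$$
Averaging over $k\le K$ and using Lemma \ref{powers}, we get $|\omega(b\otimes s)|\le2\|b\|/\sqrt K$ for every $K$.
\end{proof}

\section{Unitaries with commuting compressions}\label{sec-top}

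For a subspace $W\subseteq\mathbb C^N$, let $\Gr(m,W)$ be the Grassmannian of rank $m$ projections in $M_N$ whose range lies in $W$. Let $U(N)$ be the unitary group.

\begin{definition}
For $0\le m\le N$ and $L\ge1$, put $R(N,m)=U(N)\times\Gr(m,\mathbb C^N)$ and
$$X(N,m,L)=\{(u,p)\in R(N,m):\text{ the matrices }pu^kp,\ |k|\le L,\text{ commute pairwise}\}.$$
\end{definition}

This is a nonempty compact set. Throughout this section we fix $N$, $L$, $m\ge1$, a unitary $v\in U(N)$ and a subspace $W\subseteq\mathbb C^N$ with
\begin{equation}\label{dimW}
\dim W\ge(2L+1)m,
\end{equation}
and we write
$$R=R(N,m),\qquad X=X(N,m,L),\qquad Z=\{v\}\times\Gr(m,W).$$
Linear algebra shows that $X$ meets $Z$: choose unit vectors $\xi_1,\dots,\xi_m\in W$ in succession, with $\xi_j\perp v^k\xi_i$ for $i<j$ and $|k|\le L$, and project onto their span. We need to know that no deformation of $X$ removes this intersection.

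Cohomology is singular with rational coefficients. We use only standard facts about it and about characteristic classes, for which see \cite{Hatcher,BT}.

\begin{lemma}\label{euler}
There is a class $e\in H^{2Lm(m-1)}(R)$ whose restriction to $R\setminus X$ is zero and whose restriction to $Z$ is nonzero.
\end{lemma}

\begin{proof}
For $Y\subseteq R$, let $\widehat Y$ be the space of tuples $(u,p_1,\dots,p_m)$, where the $p_i$ are pairwise orthogonal rank one projections and $(u,p_1+\dots+p_m)\in Y$. The natural map $\rho:\widehat Y\to Y$ is the flag bundle of the tautological vector bundle, whose fibre at $(u,p)$ is the range of $p$. By the splitting principle, $\rho^*:H^*(Y)\to H^*(\widehat Y)$ is injective.

Let $\ell_i$ be the line bundle over $\widehat R$ given by the range of $p_i$, and let $t_i=c_1(\ell_i)$. The elementary symmetric polynomials in $t_1,\dots,t_m$ are the pullbacks of the Chern classes of the tautological bundle. The polynomial
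$$\Delta=\prod_{i\ne j}(t_j-t_i)^L,$$
where the product is over ordered pairs, is symmetric. Hence $\Delta=\rho^*e$ for some $e\in H^{2Lm(m-1)}(R)$.

The class $\Delta$ is the Euler class of the bundle
$$\bigoplus_{k=1}^L\ \bigoplus_{i\ne j}\Hom(\ell_i,\ell_j)$$
over $\widehat R$, and $(u,p_1,\dots,p_m)\mapsto(p_ju^kp_i)_{k,i,j}$ is a section of this bundle. Suppose the section vanishes at a point, and put $p=\sum_ip_i$. Then $pu^kp=\sum_ip_iu^kp_i$ is a linear combination of $p_1,\dots,p_m$ for $0\le k\le L$. Taking adjoints, the same holds for $-L\le k<0$, and so $(u,p)\in X$. Thus the section has no zero on $\widehat{R\setminus X}$, and $\Delta$ restricts to zero there. By the injectivity of $\rho^*$, the class $e$ restricts to zero on $R\setminus X$.

Let $d=\dim W$. Choosing $p_1,\dots,p_m$ one at a time exhibits $\widehat Z$ as a tower of projective bundles. The $i$-th fibre is $\mathbb{CP}^{d-i}$, and its cohomology ring is generated by $t_i$. By the Leray--Hirsch theorem, the monomials
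$$t_1^{a_1}\cdots t_m^{a_m},\qquad 0\le a_i\le d-i,$$
form a basis of $H^*(\widehat Z)$. As a formal polynomial, $\Delta$ is nonzero and has degree $2L(m-1)$ in each variable. By (\ref{dimW}) this degree is at most $d-m$. So $\Delta$ is a nontrivial linear combination of basis elements, and $e$ has nonzero restriction to $Z$.
\end{proof}

\begin{proposition}\label{intersection}
If a continuous map $f:X\to R$ is homotopic to the inclusion, then $f[X]$ meets $Z$.
\end{proposition}

\begin{proof}
This is a cup product argument of Lusternik--Schnirelmann type. Both $R$ and $Z$ are closed orientable manifolds. Let $e$ be as in Lemma \ref{euler}. By Poincar\'e duality there is a homogeneous class $\zeta\in H^*(Z)$ with $\langle e|_Z\smile\zeta,[Z]\rangle\ne0$. Let $\eta$ be the image of $\zeta$ under the Gysin map
$$H^*(Z)\cong H^{*+c}(R,R\setminus Z)\longrightarrow H^{*+c}(R),$$
where $c$ is the codimension of $Z$ and the first map is the Thom isomorphism. Then $\eta$ restricts to zero on $R\setminus Z$, and
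\begin{equation}\label{cup}
\langle e\smile\eta,[R]\rangle=\pm\langle e|_Z\smile\zeta,[Z]\rangle\ne0.
\end{equation}

The manifold $R$ is an absolute neighbourhood retract and $X$ is closed in $R$. By Borsuk's homotopy extension theorem, $f$ extends to a map $\tilde f:R\to R$ homotopic to the identity. So $\eta=\tilde f^*\eta$ restricts to zero on the open set $O=\tilde f^{-1}[R\setminus Z]$.

Suppose $f[X]$ misses $Z$. Then the open sets $R\setminus X$ and $O$ cover $R$. The classes $e$ and $\eta$ lift to $H^*(R,R\setminus X)$ and $H^*(R,O)$, respectively, so $e\smile\eta$ lifts to $H^*(R,R)=0$. This contradicts (\ref{cup}).
\end{proof}

\section{There is no universal nuclear $C^*$-algebra}\label{sec-negative}

With $N_n$ as in Section \ref{sec-exact}, define for $n,L\ge1$
$$m_{n,L}=\Big\lfloor\frac{N_n}{4L+2}\Big\rfloor,\qquad X_{n,L}=X(N_n,m_{n,L},L),\qquad \CC_{n,L}=C(X_{n,L},M_{N_n}).$$
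The two coordinate functions on $X_{n,L}$ are a unitary $u_{n,L}$ and a projection $p_{n,L}$ in $\CC_{n,L}$. Fix a continuous function $\kappa:\mathbb R\to[0,1]$ which is $0$ on $(-\infty,1/4]$ and $1$ on $[3/4,\infty)$.

\begin{lemma}\label{finitely-many}
Suppose $\A$ is exact and $a,b\in\A$. There is $h_{a,b}\in\N^\N$ such that $n\le h_{a,b}(L)$ whenever some homomorphism $\theta:\A\to\CC_{n,L}$ satisfies
\begin{equation}\label{close}
\|\theta(a)-u_{n,L}\|<1/4\qquad\text{and}\qquad\|\theta(b)-p_{n,L}\|<1/4.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $b$ by its real part preserves (\ref{close}), so we may assume $b=b^*$. Let $\chi(t)=\max(t,1/4)^{-1/2}$ and, for $y$ self-adjoint, write
$$r(x,y)=\big(x\chi(x^*x),\ \kappa(y)\big).$$
This operation is continuous and commutes with homomorphisms. Put $(a',b')=r(a,b)\in\A^2$, and note that $\|a'\|\le1$.

Suppose $(u,p)\in R(N,m)$, and suppose that the matrices $x$ and $y=y^*$ satisfy $\|x-u\|<1/4$ and $\|y-p\|<1/4$. Then $x^*x\ge9/16$, so $x\chi(x^*x)$ is unitary. Also $\kappa(y)$ is a projection within $1/2$ of $p$, so it has rank $m$. Thus $r(x,y)\in R(N,m)$. Moreover $r(u,p)=(u,p)$.

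Fix $L$, and assume that for infinitely many $n$ there is $\theta_n:\A\to\CC_{n,L}$ satisfying (\ref{close}). Discarding finitely many $n$, we have $m_{n,L}\ge1$. By the previous paragraph, $(\theta_n(a'),\theta_n(b'))$ is a continuous map from $X_{n,L}$ to $R(N_n,m_{n,L})$. It is homotopic to the inclusion through the maps
$$r\big(t\theta_n(a)+(1-t)u_{n,L},\ t\theta_n(b)+(1-t)p_{n,L}\big),\qquad0\le t\le1.$$
Since $\dim W_n=N_n/2\ge(2L+1)m_{n,L}$, Proposition \ref{intersection} applies with $v=v_n$ and $W=W_n$. It gives a point of $X_{n,L}$ at which $\theta_n(a')$ equals $v_n$ and $\theta_n(b')$ belongs to $\Gr(m_{n,L},W_n)$. Let $\pi_n:\A\to M_{N_n}$ be $\theta_n$ followed by evaluation at this point. Then $\pi_n(a')=v_n$ and, because $w_n$ is the identity on $W_n$,
$$\tr(\pi_n(b')w_n)=\frac{m_{n,L}}{N_n}\longrightarrow\frac1{4L+2}>0.$$
This contradicts Proposition \ref{forbidden}.
\end{proof}

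\subsection{The algebras $\B_\nu$}
Given $\nu\in\N^\N$, consider the following elements and ideal of $\prod_L\CC_{\nu(L),L}$:
$$u_\nu=(u_{\nu(L),L})_L,\qquad p_\nu=(p_{\nu(L),L})_L,\qquad \I_\nu=\bigoplus_L\CC_{\nu(L),L}.$$
Let $\B_\nu$ be the $C^*$-algebra generated by $u_\nu$, $p_\nu$ and $\I_\nu$. The point of the next lemma is that it holds however fast $\nu$ grows.

\begin{lemma}\label{typeI}
$\B_\nu$ is separable, unital, residually finite-dimensional and of type~I.
\end{lemma}

\begin{proof}
The first three properties are immediate from the definition, and $\I_\nu$ is of type~I. The quotient $\Q=\B_\nu/\I_\nu$ is generated by the images $u$ and $p$ of $u_\nu$ and $p_\nu$. For $j,k\in\mathbb Z$, the commutator of $p_\nu u_\nu^jp_\nu$ and $p_\nu u_\nu^kp_\nu$ vanishes in every coordinate $L\ge\max(|j|,|k|)$. Therefore
\begin{equation}\label{relations}
[pu^jp,\ pu^kp]=0\qquad\text{for all }j,k\in\mathbb Z.
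\end{equation}
The corner $p\Q p$ is the closed linear span of the products $pu^{k_1}pu^{k_2}p\cdots pu^{k_l}p$, so it is commutative. The ideal $\J$ of $\Q$ generated by $p$ is Morita equivalent to $p\Q p$, and hence is of type~I. Finally, $\Q/\J$ is generated by one unitary, so it is commutative. Thus $\Q$ and $\B_\nu$ are of type~I.
\end{proof}

\begin{theorem}\label{negative}
If $\A$ is an exact $C^*$-algebra of density less than $\dd$, in particular if it is separable and exact, then some $\B_\nu$ is not a quotient of $\A$.
\end{theorem}

\begin{proof}
Let $D\subseteq\A$ be dense with $|D|<\dd$. There are fewer than $\dd$ functions $h_{a,b}$ with $a,b\in D$. So there is $\nu\in\N^\N$ which is not pointwise bounded by any of them.

Suppose $\theta:\A\surj\B_\nu$ is a surjective homomorphism. Choose $a,b\in D$ with $\|\theta(a)-u_\nu\|<1/4$ and $\|\theta(b)-p_\nu\|<1/4$. For every $L$, the $L$-th coordinate of $\theta$ satisfies (\ref{close}) with $n=\nu(L)$. By Lemma \ref{finitely-many}, $\nu(L)\le h_{a,b}(L)$ for all $L$, contrary to the choice of $\nu$.
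\end{proof}

\subsection{Two consequences}
Universality cannot be restored by passing to ideals of quotients, or by working up to stable isomorphism. Let $\mathcal K$ denote the compact operators on $\ell_2$.

\begin{corollary}
If $\A$ is separable and exact, then some $\B_\nu$ is not isomorphic to a hereditary subalgebra of any quotient of $\A\otimes\mathcal K$.
\end{corollary}

\begin{proof}
Let $(d_j)$ be dense in the self-adjoint part of $\A\otimes\mathcal K$. Apply Theorem \ref{negative} to the separable exact algebra
$$\A'=\bigoplus_j\overline{\kappa(d_j)(\A\otimes\mathcal K)\kappa(d_j)}$$
to obtain $\nu$. Suppose $\pi:\A\otimes\mathcal K\surj\Q$ is a surjective homomorphism and $\B_\nu$ is a hereditary subalgebra of $\Q$. Then $\B_\nu=q\Q q$, where $q$ is the unit of $\B_\nu$. Choose $j$ with $\|\pi(d_j)-q\|<1/4$. The projection $q'=\pi(\kappa(d_j))$ is within $1/2$ of $q$, so it is equivalent to $q$. Thus $\A'$ maps onto $q'\Q q'\cong\B_\nu$, a contradiction.
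\end{proof}

By Kirchberg's embedding theorem, the word ``hereditary'' cannot be omitted.

A separable $C^*$-algebra is \emph{weakly semiprojective} if every homomorphism from it into an algebra of the form $\prod_L\D_L/\bigoplus_L\D_L$ lifts to $\prod_L\D_L$. Semiprojective algebras have this property (see \cite{Loring}). Let $\B_\infty$ be the universal unital $C^*$-algebra generated by a unitary $u$ and a projection $p$ satisfying (\ref{relations}). It is of type~I by the proof of Lemma \ref{typeI}.

\begin{corollary}\label{semiproj}
$\B_\infty$ is not an inductive limit of exact weakly semiprojective $C^*$-algebras.
\end{corollary}

\begin{proof}
Otherwise there are an exact weakly semiprojective algebra $\A$, a homomorphism $\phi:\A\to\B_\infty$ and $a,b\in\A$ with $\|\phi(a)-u\|<1/4$ and $\|\phi(b)-p\|<1/4$. Put $\nu=h_{a,b}+1$. Compose $\phi$ with the canonical map $\B_\infty\surj\B_\nu/\I_\nu$, and lift the result to a homomorphism $\A\to\prod_L\CC_{\nu(L),L}$. For large $L$, its $L$-th coordinate satisfies (\ref{close}) with $n=\nu(L)$. This contradicts Lemma \ref{finitely-many}.
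\end{proof}

\begin{remark}
The algebras $\B_\nu$ are not simple, and our argument needs the dimensions of the spaces $X_{\nu(L),L}$ to be unbounded. It does not decide whether one separable nuclear $C^*$-algebra can map onto all simple separable nuclear $C^*$-algebras, or onto all separable $C^*$-algebras of finite nuclear dimension.
\end{remark}

\section{The least density of a universal algebra}\label{sec-d}

It remains to show that the bound $\dd$ in Theorem \ref{negative} is attained. Let $S$ be the Polish space of all sequences $x=(x_i)$ in the unit ball of $\Otwo$, and let $C^*(x)$ be the subalgebra generated by $x$. Every separable exact $C^*$-algebra embeds into $\Otwo$ \cite{KP}, so it is isomorphic to $C^*(x)$ for some $x\in S$. Let $S_{\rm nuc}$ be the set of those $x$ for which $C^*(x)$ is nuclear. The next two lemmas are standard, and we include their short proofs.

\begin{lemma}\label{field}
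For every nonempty compact $K\subseteq S$ there is a separable exact $C^*$-algebra $\E_K$ which maps onto $C^*(x)$ for all $x\in K$. If $K\subseteq S_{\rm nuc}$, then $\E_K$ is nuclear.
\end{lemma}

\begin{proof}
Let $\E_K\subseteq C(K,\Otwo)$ be generated by the functions $x\mapsto f(x)x_i$, where $f\in C(K)$ and $i\in\N$. It is separable and exact, and $C(K)$ acts on it by central multipliers. Evaluation at $x$ maps it onto $C^*(x)$, and the kernel is the closure of $C_0(K\setminus\{x\})\E_K$.

Suppose $K\subseteq S_{\rm nuc}$, and let $\D$ be any $C^*$-algebra. In an irreducible representation of $\E_K\otimes_{\max}\D$, the algebra $C(K)$ acts by scalars, that is, by evaluation at some $x\in K$. The representation therefore factors through $C^*(x)\otimes_{\max}\D=C^*(x)\otimes\D$, and so it is continuous for the minimal norm. Hence $\E_K$ is nuclear.
\end{proof}

\begin{lemma}\label{cover}
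Each of $S$ and $S_{\rm nuc}$ is a union of at most $\dd$ compact sets.
\end{lemma}

\begin{proof}
The space $\N^\N$ is a union of $\dd$ compact sets of the form $\{\nu:\nu\le h\}$. Every nonempty analytic set is a continuous image of $\N^\N$ (see \cite{Kechris}). So it suffices to check that $S_{\rm nuc}$ is analytic.

Let $(P_j)$ enumerate the $*$-polynomials over $\mathbb Q+i\mathbb Q$ without constant term. Let $T$ be the Polish space of triples $(k,\psi,\phi)$, where $\psi:\Otwo\to M_k$ and $\phi:M_k\to\Otwo$ are completely positive contractions, with the point-norm topology for each $k$. By the completely positive approximation property and Arveson's extension theorem, $x\in S_{\rm nuc}$ if and only if there is a sequence $(k_n,\psi_n,\phi_n)$ in $T$ such that for every $n$
\begin{itemize}
\item $\inf_j\|\phi_n(e)-P_j(x)\|=0$ for every matrix unit $e$ of $M_{k_n}$,
\item $\|\phi_n\psi_n(P_j(x))-P_j(x)\|<1/n$ for every $j\le n$.
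\end{itemize}
These conditions define a $G_\delta$ subset of $S\times T^\N$ whose projection to $S$ is $S_{\rm nuc}$.
\end{proof}

\begin{theorem}\label{exact-value}
The least density of a nuclear $C^*$-algebra which maps onto every separable nuclear $C^*$-algebra is $\dd$. The least density of an exact $C^*$-algebra which maps onto every separable exact $C^*$-algebra is also $\dd$.
\end{theorem}

\begin{proof}
The lower bounds follow from Lemma \ref{typeI} and Theorem \ref{negative}. For the upper bounds, use Lemma \ref{cover} to write $S_{\rm nuc}$ (respectively, $S$) as a union of nonempty compact sets $K_\xi$, $\xi<\dd$. By Lemma \ref{field}, the algebra $\bigoplus_{\xi<\dd}\E_{K_\xi}$ is nuclear (respectively, exact) and has all the required quotients. Its density is at most $\dd$.
\end{proof}

In particular, a nuclear $C^*$-algebra of density $\aleph_1$ which maps onto all separable nuclear $C^*$-algebras exists if and only if $\dd=\aleph_1$. Its existence is therefore independent of ZFC.

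\begin{thebibliography}{99}

\bibitem{Blackadar-shape} B. Blackadar, \emph{Shape theory for $C^*$-algebras}, Math. Scand. \textbf{56} (1985), 249--275.

\bibitem{Blackadar-book} B. Blackadar, \emph{Operator algebras}, Encyclopaedia Math. Sci. 122, Springer, 2006.

\bibitem{Blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of set theory, Springer, 2010, 395--489.

\bibitem{BT} R. Bott and L. W. Tu, \emph{Differential forms in algebraic topology}, Springer, 1982.

\bibitem{BC} R. Boutonnet and A. Carderi, \emph{Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups}, Geom. Funct. Anal. \textbf{25} (2015), 1688--1705.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{CV} L. Cantier and E. Vilalta, \emph{Fra\"\i ss\'e theory for Cuntz semigroups}, arXiv:2308.15792.

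\bibitem{Eagle} C. J. Eagle, I. Farah, B. Hart, B. Kadets, V. Kalashnyk and M. Lupini, \emph{Fra\"\i ss\'e limits of $C^*$-algebras}, J. Symb. Log. \textbf{81} (2016), 755--773.

\bibitem{Ghasemi} S. Ghasemi, \emph{Strongly self-absorbing $C^*$-algebras and Fra\"\i ss\'e limits}, arXiv:1910.13590.

\bibitem{GK} S. Ghasemi and W. Kubi\'s, \emph{Universal AF-algebras}, J. Funct. Anal. \textbf{279} (2020); arXiv:1903.10392.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{Kirchberg} E. Kirchberg, \emph{On subalgebras of the CAR-algebra}, J. Funct. Anal. \textbf{129} (1995), 35--63.

\bibitem{KP} E. Kirchberg and N. C. Phillips, \emph{Embedding of exact $C^*$-algebras in the Cuntz algebra $\mathcal O_2$}, J. Reine Angew. Math. \textbf{525} (2000), 17--53.

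\bibitem{Loring} T. A. Loring, \emph{Lifting solutions to perturbing problems in $C^*$-algebras}, Fields Institute Monographs 8, Amer. Math. Soc., 1997.

\bibitem{Masumoto} S. Masumoto, \emph{On a generalized Fra\"\i ss\'e limit construction}, arXiv:1611.06383.

\bibitem{Powers} R. T. Powers, \emph{Simplicity of the $C^*$-algebra associated with the free group on two generators}, Duke Math. J. \textbf{42} (1975), 151--156.

\bibitem{Rordam} M. R\o rdam, \emph{Classification of nuclear, simple $C^*$-algebras}, Encyclopaedia Math. Sci. 126, Springer, 2002, 1--145.

\bibitem{Thiel} H. Thiel, \emph{Inductive limits of semiprojective $C^*$-algebras}, arXiv:1804.04908.

\bibitem{Toms} A. S. Toms, \emph{Schubert calculus and uniform property $\Gamma$}, arXiv:2606.12188.

\bibitem{Vignati} A. Vignati, \emph{Fra\"\i ss\'e theory in operator algebras}, arXiv:2209.03442.

\bibitem{Villadsen} J. Villadsen, \emph{Simple $C^*$-algebras with perforation}, J. Funct. Anal. \textbf{154} (1998), 110--116.

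\bibitem{Wassermann} S. Wassermann, \emph{On tensor products of certain group $C^*$-algebras}, J. Funct. Anal. \textbf{23} (1976), 239--254.

\end{thebibliography}

\end{document}
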